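\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ovl}{\overline}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}

\title{Existentially defining congruences in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a form of the Davis--Putnam--Robinson--Matiyasevich Theorem for function fields in one variable over number fields: every computably enumerable union of congruence classes modulo suitable squarefree integers is diophantine. Consequently, all finitely generated $\qq$-subalgebras and all subfields of such a field are universally definable, and its existential-universally definable sets are exactly the $\Sigma^0_2$ sets. We also deduce that a set of integer polynomials is universally definable in $\qq(T)$ if and only if its complement is computably enumerable.
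\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a field. A subset of $F^k$ is \emph{diophantine}, or \emph{$\exists$-definable}, if it is a coordinate projection of the set of $F$-rational solutions of a system of polynomial equations over $F$. It is \emph{universally definable}, or \emph{$\forall$-definable}, if its complement is diophantine. When $F$ is finitely generated, all diophantine sets are computably enumerable (c.e.). One would like to know how much of the converse is true. Over the ring $\zz$ the full converse holds, by the Davis--Putnam--Robinson--Matiyasevich (`DPRM') Theorem.

Koenigsmann showed that $\qq\setminus\zz$ is diophantine in $\qq$ \cite{Koe}. Recently $\zz$ itself was shown to be diophantine (see \cite{BB}), and likewise $\ff_q[t]$ in $\ff_q(t)$ \cite{PV,Feh}, so the converse holds in these fields. For a function field in one variable over a number field much less is known. Its rings of $S$-integers satisfy the DPRM Theorem \cite{MS}, but it is open whether they are diophantine; over $\mathbb C$, $\rr$ or $\qq_p$, the polynomials are not diophantine among the rational functions \cite{Kol}. Daans and Dittmann \cite{DD} proved that the complement of a ring of $S$-integers is diophantine, and deduced that c.e.\ sets are $\exists\forall$-definable.

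We show that this complement is one instance of a general phenomenon: \emph{any} set whose elements can be recognised by an algorithm from their reductions modulo suitable primes is diophantine.

Let $F$ be a function field in one variable over a number field, and fix a non-constant $T\in F$. For a prime number $p$, let $\mc O_p$ be the integral closure in $F$ of the localisation $\zz[T]_{(p)}$ of $\zz[T]$ at the prime ideal $p\zz[T]$. For squarefree $N$ and $x,a\in F^k$, write $x\equiv a \bmod N$ if $x-a\in p\mc O_p^k$ for all $p\mid N$. Call $a$ \emph{$N$-integral} if $a\in\mc O_p^k$ for all $p\mid N$. For $F=\qq(T)$, two $p$-integral elements are congruent modulo $p$ when they have the same image in $\ff_p(T)$.

\begin{thm*}[Theorem~\ref{T:main}]
There is a bound $p_0$, depending only on $F$ and $T$, with the following property. Let $(N_m,a_m)_{m\geq1}$ be a computable sequence, where $N_m>1$ is a product of distinct primes $p>p_0$ with $p\equiv3\bmod 4$, and $a_m\in F^k$ is $N_m$-integral. Then
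\[ \{x\in F^k\mid x\equiv a_m\bmod N_m\text{ for some }m\} \]
is diophantine in $F$.
\end{thm*}

These congruence classes are a basis of a Hausdorff topology on $F^k$, and the theorem says that all effectively open sets are diophantine. Many sets of algebraic origin have effectively open complement.

\begin{thm*}[Corollaries~\ref{C:algebras} and~\ref{C:operators}]
Every finitely generated $\qq$-subalgebra of $F$ and every subfield of $F$ is universally definable. So is the solution set of any finite system of polynomial equations involving derivations and endomorphisms of $F$.
\end{thm*}

This contains the number field case of \cite[Theorem~5.7]{DD}. The subalgebra need not be integrally closed, nor have fraction field $F$; subalgebras which are not integrally closed were treated in \cite{DD} only over large base fields. We also obtain exact descriptions of some classes of definable sets.

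\begin{thm*}[Corollaries~\ref{C:exact} and~\ref{C:ZT}]
A subset of $\zz[T]^k$ is universally definable in $\qq(T)$ if and only if its complement is c.e. In every $F$, the same holds for sets of tuples of polynomials in $T$ with coefficients in $\{0,1\}$. A subset of $F^k$ is $\exists\forall$-definable if and only if it is $\Sigma^0_2$, and then one existential quantifier suffices.
\end{thm*}

We do not obtain the full DPRM Theorem for $F$, and we do not decide whether $\qq[T]$ is diophantine in $\qq(T)$. Our method also says nothing about moduli which are not squarefree. The condition $p\equiv3\bmod4$ comes solely from a proposition in the preprint \cite{PV} of Pasten and Vidaux, quoted below as Proposition~\ref{P:PV}. The diophantine definition of $\zz$ in $\qq$ is not used.

The proof has three parts. First, we give one formula which defines a prescribed c.e.\ subset of $\ff_p(t)^k$ in all the reductions of $F$ under consideration. For a fixed characteristic such results follow from \cite{PV,Feh} and Demeyer's theorem \cite{Dem}. We follow the strategy of \cite{PV} for defining polynomials, making each step independent of $p$, and we replace Demeyer's theorem by a formula which extracts an arbitrary polynomial from a power of $1+t$.

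Second, we make reduction modulo a variable prime diophantine. Like \cite{BDD,DD}, we use $3$-fold Pfister forms and Kato's local-global principle, adapting the trace sets of Poonen \cite{Poo}. However, the valuations we need have residue characteristic $p$, whereas those of \cite{DD} are trivial on the constants. Each of our forms is anisotropic along a whole path of Gauss valuations, and we isolate one valuation as the crossing point of two paths.

Third, we supply the parameters of these forms, and tell the different reductions which index $m$ is meant, by means of points on elliptic curves. This builds on ideas of Denef \cite{Den} and of Kim and Roush \cite{KR}.

These parts occupy Sections~\ref{S:charp}, \ref{S:Gauss} and~\ref{S:main}, and the applications follow in Section~\ref{S:appl}. Throughout, $0\in\nat$. Computability in $F$ is understood as in \cite[Section~5]{DD} and does not depend on a presentation. We often use that a diophantine set over a finite extension of $F$ meets $F^k$ in a diophantine set, as one sees by expanding all variables in a basis.

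\section{Polynomials in varying characteristic}\label{S:charp}

Fix $n\geq1$ and put $M=4n+8$. For a global function field $L$, a \emph{point} is a point of its smooth projective curve over an algebraic closure of its constant field, and $\deg x$ is the number of poles of $x\in L$, counted with multiplicity. Let $\mc C_n$ be the class of pairs $(L,t)$ such that
\begin{itemize}
\item $L$ is a global function field of genus at most $n$ and of characteristic $p>M$, with $p\equiv3\bmod4$;
\item $t\in L$ has a simple zero and a simple pole, $\deg t$ is odd, and $[L:\ff_p(t)]\leq n$.
\end{itemize}
If $(L,t)\in\mc C_n$, then $t\notin L^p$, and $(L,1/t)$ and $(\ff_p(t),t)$ also lie in $\mc C_n$. In this section $(L,t)$ ranges over $\mc C_n$. A relation is \emph{uniformly definable} if it is defined in all of these fields by one existential formula in the language of rings with a symbol for $t$. The letter $Q$, possibly decorated, denotes a power $p^s$ with $s\in\nat$.

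\begin{thm}\label{T:uniform}
Let $\Sigma$ be a c.e.\ set of pairs $(p,a)$ with $p$ prime and $a\in\ff_p(t)^k$, and let $\Sigma_p$ be its fibre over $p$. There are $f_1,\dotsc,f_l\in\zz[T,X_1,\dotsc,X_k,Y_1,\dotsc,Y_j]$ such that, for every $(L,t)\in\mc C_n$ of characteristic $p$,
\[ \Sigma_p=\{x\in L^k\mid \exists y\in L^j: f_1(t,x,y)=\dotsb=f_l(t,x,y)=0\}. \]
\end{thm}

In a field, inequations can be removed by adjoining inverses, and disjunctions by taking products. It therefore suffices to show that $\Sigma_p$ is uniformly definable.

\begin{lem}\label{L:zeros}
Let $x\in L\setminus L^p$ and $I\subseteq\ff_p$. Then $\prod_{c\in I}(x+c)$ has more than $(|I|-4n-4)\deg x$ simple zeros.
\end{lem}
\begin{proof}
Put $d=\deg x$. There are $|I|d$ zeros with multiplicity. A multiplicity $e\geq2$ satisfies $e\leq2(e-1)$, so by the Riemann--Hurwitz formula the multiple zeros account for at most $2(2d+2n-2)<(4n+4)d$ of them.
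\end{proof}

The use of squares to define Frobenius powers independently of $p$ comes from work on B\"uchi's problem; see \cite{PPV}.

\begin{lem}\label{L:Frob}
The set $\{(x,x^Q,t^Q)\mid x\in L,\ Q\in p^\nat\}$ is uniformly definable.
\end{lem}
\begin{proof}
Let $\rho(x,y)$ say that $(x+c)(y+c)$ is a square for $c=1,\dotsc,M$. Then $\rho(x,x^Q)$ holds, since $Q+1$ is even. Conversely, we claim that if $x$ is non-constant and $\rho(x,y)$ holds, then $y=x^{p^s}$ for some $s\in\zz$.

Extracting $p$-th roots from $x$ or $y$ does not affect $\rho$, so assume $x\notin L^p$. If $y$ were constant, $x+c$ would have no simple zero for at least $M-1$ values of $c$, contrary to Lemma~\ref{L:zeros}. We may thus assume $y\notin L^p$ too, and by symmetry $\deg y\leq\deg x$. At a simple zero of $x+c$, the order of $y+c$ is odd, so this point is a pole of $y$ or a zero of $x-y$. If $x\neq y$, there are at most $3\deg x$ such points, again contrary to Lemma~\ref{L:zeros}. This proves the claim.

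Now consider the formula
\[ \rho(t,\tau)\wedge\bigwedge_{j=0}^{2n+1}\rho(x+jt,\,y+j\tau). \]
It holds if $(y,\tau)=(x^Q,t^Q)$. Suppose that it holds. Since $t\notin L^p$, we have $\tau=t^Q$ for some $Q$. At each of the at most $n$ poles of $t$, the pole order of $x+jt$ is the larger of those of $x$ and $t$, except for at most one $j$. The same applies to $y+j\tau$. Hence there are $j\neq j'$ with $\deg(x+jt)=\deg(x+j't)>0$ and $\deg(y+j\tau)=\deg(y+j'\tau)$. The claim gives $y+j\tau=(x+jt)^{p^s}$ and $y+j'\tau=(x+j't)^{p^s}$ with the same $s$. Subtracting, we find $p^s=Q$, and then $y=x^Q$.
\end{proof}

Let $\Theta(b)$ be the formula
\[ \exists \nu,\mu,\nu',\mu',y:\quad \nu^2+(b-1)\mu^2=\nu'^2+(b-1)\mu'^2=b\ \wedge\ \mu\mu'(1-b)=y^2\neq0. \]

\begin{prop}[{Pasten--Vidaux \cite[Proposition 2.2]{PV}}]\label{P:PV}
Let $q\equiv3\bmod4$ be a prime power. If $b\in\ff_q[t]$ has even degree and a simple zero at $t=0$, then $\Theta(b)$ holds in $\ff_q(t)$.
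\end{prop}

As in \cite{PV}, this yields a predicate of the kind proposed by Pheidas \cite{Phe00}. Let $\Phi(b)$ be the formula
\[ b=0\ \vee\bigwedge_{u\in\{t,\,t+1\}}\big(\Theta(u+u^2b)\vee\Theta(u+u^3b)\big). \]

\begin{lem}\label{L:Phi}
Every $b\in\ff_p[t]$ satisfies $\Phi$. If $b\in L$ satisfies $\Phi$, then every pole of $b$ which is not a pole of $t$ has even order.
\end{lem}
\begin{proof}
For $b\in\ff_p[t]\setminus\{0\}$, one of $u+u^2b$ and $u+u^3b$ has even degree, so Proposition~\ref{P:PV} applies with the variable $u$.

Suppose that $\Theta(b)$ holds and $v(b)$ is negative and odd for some place $v$. Comparing parities in $\nu^2+(b-1)\mu^2=b$ gives $v(\mu)=0$, and likewise $v(\mu')=0$. Then $v(y^2)$ is odd, which is absurd. The second assertion follows, because wherever $t$ is finite, one of $t$ and $t+1$ is a unit.
\end{proof}

We next introduce arithmetic on exponents, by the method of \cite{Phe87}.

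\begin{lem}\label{L:arith}
For every c.e.\ set $R\subseteq\nat^{1+k}$ there is an existential formula $\psi$, independent of $(L,t)$, such that $\psi(t^{m_1},\dotsc,t^{m_k})$ holds if and only if $(p,m_1,\dotsc,m_k)\in R$.
\end{lem}
\begin{proof}
Let $v$ be a place with $v(t)=1$, and put $\mc N=\{z\in L^\times\mid\Phi(tz^2)\}$. By Lemma~\ref{L:Phi}, $t^\nat\subseteq\mc N$ and $v(\mc N)=\nat$. Say that a formula \emph{represents} $R'\subseteq\nat^k$ if it holds for $(t^{m_1},\dotsc,t^{m_k})$ whenever $m\in R'$, and each tuple $z$ satisfying it lies in $\mc N^k$ and has $v(z)\in R'$. The relations represented by existential formulas independent of $(L,t)$ are closed under conjunction, disjunction and existential quantification. They include $\{0\}$, $\{1\}$ and the graph of addition. By Lemma~\ref{L:Frob}, they also include $\{(a,Qa,Q)\mid a\in\nat,\ Q\in p^\nat\}$.

Now $c=ab$ holds in $\nat$ if and only if there are $Q_0,Q,Q'$ and $u,u',w,w'\in\nat$ with
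\begin{gather*}
a\leq Q_0,\qquad Q_0b+c+1<Q,\qquad Q'=1+(Q-1)u,\\
u=a+(Q-1)u',\qquad Q'b=b+(Q-1)w,\qquad w=c+(Q-1)w'.
\end{gather*}
Indeed, these conditions give $w=ub$, hence $c\equiv ab\bmod (Q-1)$, and both sides are less than $Q-1$. For the converse take $Q_0$ and then $Q$ large, and $Q'=Q^a$. So multiplication is represented, and by the DPRM Theorem so is every c.e.\ set. Finally $\{p\}$ is represented, since $p$ is the only prime dividing some $Q$.
\end{proof}

\begin{prop}\label{P:poly}
The ring $\ff_p[t]$ is uniformly definable.
\end{prop}
\begin{proof}
Put $G(X)=\prod_{c=1}^M(X+c)$. For $x\in L$ put $x_j=jt+t^2x$, where $j=1,2$. Consider the condition that there exist $Q_1,\dotsc,Q_4$ such that, with $h=n(Q_1+2)$,
\begin{enumerate}[(a)]
\item $Q_1>Q_2$, $Q_3=p^{h!}$, and $Q_4=p^s>100n^2h$ for a prime $s>n$;
\item $G(x_j)\neq0$ and $\Phi\big((t^{Q_1}-t^{Q_2})/G(x_j)\big)$ for $j=1,2$;
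\item $\Phi\big((x^{Q_4}-x)^2/(t^{Q_4}-t)\big)$;
\item $\Phi\big((t^{Q_3}-t)x^2\big)$.
\end{enumerate}
It is uniformly definable by Lemmas~\ref{L:Frob} and~\ref{L:arith}. Every $x\in\ff_p[t]$ satisfies it: the non-zero polynomial $G(x_1)G(x_2)$ divides $(t^Q-t)^{Q'}=t^{QQ'}-t^{Q'}$ for suitable $Q>1$ and $Q'$, and $t^{Q_4}-t$ divides $x^{Q_4}-x$.

Suppose conversely that $x\in L$ satisfies it. Since $x_2-x_1=t$, some $x_j$ is not in $L^p$. By (b), each simple zero of $G(x_j)$ is a zero of $t^{Q_1}-t^{Q_2}$ or a pole of $t$. Lemma~\ref{L:zeros} gives $4\deg x_j<n(Q_1+1)$, so
\[ \deg x\leq\deg x_j+2\deg t\leq h. \]

We show next that $x\in\ff_p(t)$. Write $Q=Q_4$ and $L'=\ff_p(t,x)$. Let $H(t,X)\in\ff_p[t,X]$ be irreducible with $H(t,x)=0$. It is separable of degree $m\leq n$ in $X$, and has degree at most $nh$ in $t$. Discard those $a\in\ff_Q$ at which the resultant of $H$ and $\partial H/\partial X$ vanishes, or over which $L/\ff_p(t)$ ramifies. There are at most $2n^2h+4n^2\leq6n^2h$ of them. At a place of $L$ over a remaining $a$, the function $t^Q-t$ has a simple zero, so (c) forces $x^Q-x$ to vanish there. Therefore the $m$ distinct roots of $H(a,X)$ all lie in $\ff_Q$.

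The smooth projective $\ff_p$-curve with function field $L'$ thus has at least $m(Q-6n^2h)>0$ points over $\ff_Q$. In particular the constant field of $L'$ embeds into $\ff_Q$. Its degree is at most $n<s$, so it is $\ff_p$. The genus of $L'$ is at most $n$, and the Weil bound gives
\[ m(Q-6n^2h)\leq Q+1+2n\sqrt Q. \]
As $Q>100n^2h$, we get $m=1$.

Finally, suppose that an irreducible $\pi\in\ff_p[t]$ divides the denominator of $x$. Its degree is at most $h$, so it divides $t^{Q_3}-t$ exactly once. Since $\deg t$ is odd, some place of $L$ over $\pi$ has odd ramification index. There $(t^{Q_3}-t)x^2$ has a pole of odd order, contradicting (d).
\end{proof}

The last step is akin to Julia Robinson's extraction of binomial coefficients from the digits of a power.

\begin{proof}[Proof of Theorem~\ref{T:uniform}]
By Proposition~\ref{P:poly}, applied also to $1/t$, the rings $\ff_p[t]$ and $\ff_p[1/t]$ are uniformly definable. The powers of $t$ are the polynomials which divide some $t^Q$ and are congruent to $1$ modulo $t-1$. We identify $m\in\nat$ with $t^m$. By Lemma~\ref{L:arith}, all c.e.\ relations between $p$ and natural numbers are then uniformly definable.

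A polynomial $w$ has degree at most $m$ in $t$ if and only if $w/t^m\in\ff_p[1/t]$. So quotient and remainder on division by $t^m$ or $t^m-1$ are uniformly definable, for variable $m\geq1$. So is the map $m\mapsto(1+t)^m$. Indeed, $w=(1+t)^m$ if and only if $w\equiv1\bmod t$ and $ww'=1+t^Q$ for some $Q\geq m$, where $w$ and $w'$ are polynomials of degrees at most $m$ and $Q-m$.

For $m\geq0$, $r\geq2$ and $a\geq1$, define $\Gamma(m,r,a)\in\ff_p[t]$ as follows. Take the remainder of $(1+t)^m$ modulo $t^{r^2}-1$, then its remainder modulo $t^{2a}$, then the quotient on division by $t^a$, and lastly the remainder modulo $t^{r-1}-1$. The map $\Gamma$ is uniformly definable, and computable uniformly in $p$.

We claim that $\Gamma$ is surjective. Let $g=\sum_{i<d}c_it^i$ with integers $0\leq c_i<p$. For a large $Q$, put
\[ r=Q-1,\qquad a=1+dr,\qquad m=\sum_{i<d}c_iQ^{d+i}. \]
Since $Q^{d+i}\equiv a+ir\bmod r^2$, we have
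\[ (1+t)^m=\prod_{i<d}\big(1+t^{Q^{d+i}}\big)^{c_i}\equiv\prod_{i<d}\big(1+t^{a+ir}\big)^{c_i}\pmod{t^{r^2}-1}. \]
The degree of the last product grows at most linearly with $r$, so for large $Q$ this product is the first remainder. Its remainder modulo $t^{2a}$ is $1+t^ag(t^r)$, the quotient by $t^a$ is $g(t^r)$, and the final remainder is $g(t)$. This proves the claim.

Hence $x\in\Sigma_p$ if and only if $x_i=\Gamma(\nu_i)/\Gamma(\nu_i')$ for $i=1,\dotsc,k$, where $(p,\nu,\nu')$ lies in a certain c.e.\ set. This is uniformly definable.
\end{proof}

\section{Pfister forms and Gauss valuations}\label{S:Gauss}

From now on, $F$ is a function field in one variable whose field of constants $K$ is a number field, and $T\in F\setminus K$. The ring $\mc O_p$ is the intersection of the valuation rings of $F$ with residue characteristic $p$ in which $T$ is a unit with transcendental residue. We recall some standard facts.

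If $F'/F$ is finite, then the ring $\mc O_p$ of $F'$ meets $F$ in the ring $\mc O_p$ of $F$. Replacing $T$ by another non-constant element changes $\mc O_p$ for only finitely many $p$, as one sees by reducing the irreducible equation relating the two. If $e_1=1,e_2,\dotsc,e_r$ is a basis of $F/\qq(T)$, then considering its discriminant gives
\begin{equation}\label{E:basis}
\mc O_p=\bigoplus_i\zz[T]_{(p)}\,e_i\qquad\text{for all large }p.
\end{equation}
In particular, every non-zero element of $F$ is a unit of $\mc O_p$ for all large $p$.

Call $(F,T)$ \emph{prepared} if $K$ has no real place, $[F:K(T)]$ is odd, and each of $T$, $T-1$, $1/T$ has a simple zero at some $K$-rational place. This can be achieved by a finite extension of $K$ and a change of $T$. Namely, once there is a rational place, there is a function of odd degree. Compose it with a M\"obius transformation so that $0,1,\infty$ are not branch values, and enlarge $K$ again.

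For the rest of this section let $(F,T)$ be prepared, and let $n$ be an upper bound for $[F:\qq(T)]$ and the genus of $F$. By good reduction, we may fix $p_0\geq4n+8$ such that \eqref{E:basis} and the following hold for all $p>p_0$.
\begin{itemize}
\item The valuations defining $\mc O_p$ correspond to the primes $\pp\mid p$ of $K$. We denote them by $w_\pp$; each has $p$ as a uniformiser.
\item The residue field $Fw_\pp$ has constant field $\ff_\pp$ and the same genus as $F$. The residue $\ovl T$ has degree $[F:K(T)]$, and each of $\ovl T$, $\ovl T-1$, $1/\ovl T$ has a simple zero at an $\ff_\pp$-rational place.
\end{itemize}
If moreover $p\equiv3\bmod4$, then $(Fw_\pp,\ovl T)\in\mc C_n$.

Let $\alpha,\beta\in K^\times$, and let $\Delta$ be the finite set of primes of $K$ at which the quaternion algebra $(\alpha,\beta)$ ramifies. Put $T'=(T-1)/(T+1)$. For $s\in\{T,T'\}$ write
\[ q_s=\llangle\alpha,\beta,s\rrangle=\langle1,-\alpha\rangle\otimes\langle1,-\beta\rangle\otimes\langle1,-s\rangle=\langle1\rangle\perp q_s', \]
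and define
\begin{align*}
B_s&=\{x\in F\mid\exists y\in F^7:x^2+q_s'(y)=1\},\\
B(\alpha,\beta)&=(B_T-B_T)+(B_{T'}-B_{T'}).
\end{align*}
The set $B(\alpha,\beta)$ is diophantine, uniformly in $\alpha$ and $\beta$.

For a prime $\pp$ of $K$ and a real number $r>0$, let $|\cdot|_{\pp,r}$ be the absolute value on $K_\pp(s)$ given by $|\sum a_is^i|_{\pp,r}=\max_i|a_i|_\pp r^i$. For $r=1$ and non-dyadic $\pp$, it is the same for $s=T$ and $s=T'$; we then denote it by $|\cdot|_\pp$.

\begin{prop}\label{P:Gauss}
With this notation, the following hold.
\begin{enumerate}[$(1)$]
\item If $\pp\in\Delta$ lies over a prime $p>p_0$, then $w_\pp(x)\geq0$ for all $x\in B(\alpha,\beta)$.
\item If $\Delta$ is non-empty and contains no dyadic prime, then $B(\alpha,\beta)$ contains every $x\in K(T)$ such that $|x|_\pp\leq1$ for all $\pp\in\Delta$.
\end{enumerate}
\end{prop}

We need two results of Kato \cite[Theorem 0.8 and Proposition 5.2]{Kat}. If $H$ is a function field in one variable over $K$, then
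\[ H^3(H,\zz/2)\to\prod_\pp H^3(H\otimes_KK_\pp,\zz/2) \]
is injective. If $H$ is a function field in one variable over a non-dyadic $K_\pp$, then a class in $H^3(H,\zz/2)$ vanishes as soon as its residues vanish at all codimension one points of a regular proper flat model over the valuation ring of $K_\pp$.

Recall also that a $3$-fold Pfister form $\langle1\rangle\perp q'$ is hyperbolic if and only if its symbol in $H^3$ vanishes, and that if it becomes hyperbolic on adjoining the square root of a non-square $u$, then $q'$ represents $-u$; see \cite{EKM}.

\begin{lem}\label{L:small}
Assume that $\Delta$ is non-empty and contains no dyadic prime. Let $s\in\{T,T'\}$, and let $x\in K(s)$ satisfy $|x|_{\pp,r}\leq\min(r,1/r)$ for all $\pp\in\Delta$ and all $r>0$. Then $x\in B_s-B_s$.
\end{lem}
\begin{proof}
Choose an integer $c$ of $K$ such that $\gamma=c^2-1$ is a non-square modulo every $\pp\in\Delta$. It suffices to show that $c+x\in B_s$, since this applies to $x=0$ as well.

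Letting $r$ tend to $0$ and $\infty$, we see that $x$ vanishes at $s=0$ and $s=\infty$. The reduction $\ovl x\in\ff_\pp(\ovl s)$ also vanishes at $0$ and $\infty$. Indeed, if $\ovl x\neq0$ has orders $i$ and $j$ there, then $|x|_{\pp,r}$ equals $r^i$ for $r$ just below $1$, and $r^{-j}$ for $r$ just above $1$.

Put $u=(c+x)^2-1$. This is a non-square in $K_\pp(s)$ for $\pp\in\Delta$, because $u(0)=\gamma$. We must show that the symbol $(\alpha,\beta,s)$ vanishes over $K(s)(\sqrt u)$. By Kato's first result it suffices to do so over $H=K_\pp(s)(\sqrt u)$ for $\pp\in\Delta$. There the symbol equals $(\gamma,\varpi,s)$, where $\varpi$ is a uniformiser of $K_\pp$. Let $\nu$ be the valuation of a codimension one point of a regular proper flat model of $H$. We check that the residue at $\nu$ vanishes.

If $\nu(x)>0$, then $\gamma$ has the same residue as the square $u$, and we are done. If $\nu$ is trivial on $K_\pp$, then either $\nu(s)\neq0$, in which case $\nu(x)>0$, or all three entries are units.

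Suppose then that $a=\nu(\varpi)>0$, and put $b=\nu(s)$. The residue of the symbol is the quaternion class $(\ovl\gamma,\ovl\sigma)$, where $\sigma=(-1)^{ab}s^a/\varpi^b$. If $\ovl\sigma$ is algebraic over $\ff_\pp$, this class comes from a finite field and vanishes. Otherwise no cancellation can occur between the monomials of a polynomial in $s$, so $\nu$ induces $|\cdot|_{\pp,r}$ on $K_\pp(s)$, with $r=|\varpi|_\pp^{b/a}$. If $r\neq1$, then $\nu(x)>0$.

If $r=1$, the residue is a multiple of $(\ovl\gamma,\ovl s)$, and the residue field contains $\ff_\pp(\ovl s)(\sqrt{\ovl u})$. Over $\ff_\pp(\ovl s)$, the class $(\ovl\gamma,\ovl s)$ ramifies only at $0$ and $\infty$. At both places $\ovl u$ takes the non-square value $\ovl\gamma$. By the Albert--Brauer--Hasse--Noether Theorem, adjoining $\sqrt{\ovl u}$ splits the class.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Gauss}]
(1) Over the completion of $F$ at $w_\pp$ we have $q_s\cong\llangle\gamma,s,p\rrangle$ for a non-square unit $\gamma$ of $K_\pp$. The form $\llangle\ovl\gamma,\ovl s\rrangle$ is anisotropic over $Fw_\pp$, because $\ovl s$ has a simple zero at an $\ff_\pp$-rational place. By Springer's Theorem, $q_s$ is anisotropic over the completion. If $w_\pp(x)<0$, then $x^2-1$ is a non-zero square there, so $x\notin B_s$.

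(2) Write $x$ as a quotient of polynomials of degree at most $d$. For both choices of $s$, and all $\pp\in\Delta$, we then have $|x|_{\pp,r}\leq\max(r,1/r)^d$. Put $m=d+1$ and
\[ e=\frac{T^m}{T^m+(T^2-1)^m},\qquad\text{so that}\qquad 1-e=\frac{(4T')^m}{(4T')^m+(1-T'^2)^m}. \]
Both denominators are integer polynomials of degree $2m$ with leading and constant coefficients $\pm1$. Hence $|e|_{\pp,r}=\min(r,1/r)^m$ for $s=T$, and $|1-e|_{\pp,r}=\min(r,1/r)^m$ for $s=T'$. Lemma~\ref{L:small} gives $ex\in B_T-B_T$ and $(1-e)x\in B_{T'}-B_{T'}$.
\end{proof}

\section{Describing congruence classes}\label{S:main}

We now need a diophantine supply of parameters. We use the following known results, valid whether or not $(F,T)$ is prepared.
\begin{itemize}
\item For each place $v$ of $F/K$, the valuation ring $\mc O_v$, and hence its maximal ideal, is diophantine in $F$; see \cite{BDD}, or \cite[Lemma 5.1 and the proof of Theorem 5.7]{DD}.
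\item For an abelian variety $A/F$, the group $A(F)$ is finitely generated, and there are infinitely many places $v$ of good reduction at which specialisation is injective on $A(F)$ (N\'eron; see \cite[Chapters 6 and 9]{Lan}).
\item $\zz$ is diophantine in the ring of integers of every number field \cite{KP,ABHS}.
\end{itemize}
Let $E$ be the elliptic curve $y^2=x^3-2$, and let $z=x/y$, a local parameter at its origin $O$. The point $(3,5)$ has infinite order. The function $z$ is finite and non-zero on $E(\qq)\setminus\{O\}$.

\begin{lem}\label{L:residue}
Let $v$ be a place of $F/K$ and let $\Sigma\subseteq(Fv)^k$ be c.e. Then $\{x\in\mc O_v^k\mid\ovl x\in\Sigma\}$ is diophantine.
\end{lem}
\begin{proof}
Call $\Sigma$ \emph{liftable} if the conclusion holds. Algebraic sets are liftable, and liftable sets are closed under products, projections, and finite unions and intersections.

Passing to a finite extension of $F$, we may assume that some $\iota\in E(F)\setminus\{O\}$ specialises to $O$ at $v$. The points $P\in E(F)$ which specialise to $O$ and satisfy $v(z(P))\geq v(z(\iota))$ form a subgroup. By the formal group law, sending $P$ to the residue of $z(P)/z(\iota)$ is a homomorphism to $(Fv,+)$. Its image $H$ is finitely generated, contains $1$, and is liftable.

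Let $\omega_1,\dotsc,\omega_f$ be a $\zz$-basis of the ring of integers $\mathfrak o$ of $Fv$, and choose $d\geq1$ with $dH\subseteq\mathfrak o$. Then $\sum_i\omega_idH$ has finite index in $\mathfrak o$. So $\mathfrak o$ is liftable, hence so is $\zz$, and by the DPRM Theorem so is every c.e.\ set of tuples of integers. The lemma follows on writing elements of $Fv$ as $\sum_ia_i\omega_i/b$ with $a_i,b\in\zz$.
\end{proof}

\begin{lem}\label{L:MW}
Let $A$ be an abelian variety in a projective space over $F$, and let $\Gamma\subseteq A(F)$ be c.e. The set of homogeneous coordinate tuples of points of $\Gamma$ is diophantine.
\end{lem}
\begin{proof}
Choose a place $v$ at which the embedded variety has good reduction and specialisation is injective on $A(F)$. A point of $A(F)$ lies in $\Gamma$ if and only if it has coordinates in $\mc O_v$ whose residues are coordinates of the specialisation of a point of $\Gamma$. Apply Lemma~\ref{L:residue}.
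\end{proof}

Fix a $\qq$-basis $(\omega_i)$ of $K$, and put
\[ \Lambda=\Big\{\sum_i\omega_i\frac{z(P_i)}{z(P_i')}\ \Big|\ P_i,P_i'\in E(\qq)\setminus\{O\}\Big\}\setminus\{0\}\subseteq K^\times. \]
For $P=(3,5)$ and non-zero integers $a,b$, the formal group law shows that $z(a\,j!\,P)/z(b\,j!\,P)$ tends to $a/b$ in every $\qq_p$ as $j\to\infty$. Hence $\Lambda$ is dense in $\prod_{\pp\in S}K_\pp$ for every finite set $S$ of primes of $K$.

We can now prove the main theorem. The additional coordinate $b_m$ is needed only for Corollary~\ref{C:ZT}. Taking it constant and projecting gives the statement in the introduction.

\begin{thm}\label{T:main}
There is a bound $p_0$, depending only on $F$ and $T$, with the following property. Let $(N_m,a_m,b_m)_{m\geq1}$ be a computable sequence, where $N_m>1$ is a product of distinct primes $p>p_0$ with $p\equiv3\bmod4$, the tuple $a_m\in F^k$ is $N_m$-integral, and $b_m$ is the $x$-coordinate of a point of $E(\qq)\setminus\{O\}$. Then
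\[ U=\{(b_m,x)\mid m\geq1,\ x\in F^k,\ x\equiv a_m\bmod N_m\} \]
is diophantine in $F$.
\end{thm}
\begin{proof}
By the remarks opening Section~\ref{S:Gauss}, we may assume that $(F,T)$ is prepared. Take $n$, $p_0$ and $e_1,\dotsc,e_r$ as there. By \eqref{E:basis}, we have $a_m=\sum_ie_ia_{m,i}$ with $N_m$-integral $a_{m,i}\in\qq(T)^k$.

Let $E'$ be the twist $(T^3-2)y^2=x^3-2$ of $E$. Let $\xi_m\in\qq(T)$ be the $x$-coordinate of $m\cdot(T,1)\in E'(\qq(T))$. This is the rational function describing multiplication by $m$ on $x$-coordinates of $E$. Since $E$ has good reduction at $p>3$, the function $\xi_m$ is $p$-integral and its reduction has degree $m^2$. Thus the reduction of $\xi_m$ modulo any one such prime determines $m$.

Apply Theorem~\ref{T:uniform} to the sets of reductions
\[ \Sigma_p=\{(\ovl{\xi_m},\ovl{a_{m,1}},\dotsc,\ovl{a_{m,r}})\mid m\geq1,\ p\text{ divides }N_m\}\subseteq\ff_p(t)^{1+rk}, \]
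and let $f_1,\dotsc,f_l$ be the resulting polynomials.

Let $\Pi$ be the set of tuples $(b_m,\xi_m,\alpha,\beta,\lambda,\pi)$ with $m\geq1$ and $\alpha,\beta,\lambda,\pi\in\Lambda$ such that, for every prime $\pp\mid N_m$ of $K$,
\[ (\alpha,\beta)\text{ ramifies at }\pp,\qquad v_\pp(\lambda)=0,\qquad v_\pp(\pi)=1. \]
These conditions are decidable. So $\Pi$ is the image, under a fixed rational map, of a c.e.\ set of $F$-points on a product of $E'$ with copies of $E$. By Lemma~\ref{L:MW}, it is diophantine.

We claim that $(b,x)\in U$ if and only if there are $(b,\xi,\alpha,\beta,\lambda,\pi)\in\Pi$ and tuples $x_1,\dotsc,x_r,y$ with entries in $\lambda B(\alpha,\beta)$ such that
\begin{equation}\label{E:formula}
x=\sum_ie_ix_i,\qquad f_j(T,\xi,x_1,\dotsc,x_r,y)\in\pi B(\alpha,\beta)\quad(1\leq j\leq l).
\end{equation}
This condition is diophantine, so the claim proves the theorem.

Suppose that the condition holds, with $(b,\xi)=(b_m,\xi_m)$, and let $\pp\mid p\mid N_m$. By Proposition~\ref{P:Gauss}(1), the entries of the $x_i$ and of $y$ are integral at $w_\pp$, and the values of the $f_j$ have residue $0$. Since $(Fw_\pp,\ovl T)\in\mc C_n$, we obtain $(\ovl{\xi_m},\ovl{x_1},\dotsc,\ovl{x_r})\in\Sigma_p$. The first entry determines $m$, so $\ovl{x_i}=\ovl{a_{m,i}}$ for all $i$. Hence $x-a_m$ has residue $0$ at $w_\pp$. As this holds for all $\pp\mid N_m$, and $p$ is a uniformiser for $w_\pp$, we have $x\equiv a_m\bmod N_m$.

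Conversely, suppose $x\equiv a_m\bmod N_m$. By \eqref{E:basis}, we can write $x=\sum_ie_ix_i$ with $x_i\in\qq(T)^k$ and $x_i\equiv a_{m,i}\bmod N_m$. For each $p\mid N_m$, Theorem~\ref{T:uniform} applied to $\ff_p(t)$ provides witnesses in $\ff_p(t)$ for the reduction of $(\xi_m,x_1,\dotsc,x_r)$. By Weak Approximation these lift simultaneously to an $N_m$-integral tuple $y$ over $\qq(T)$. The elements $c_j=f_j(T,\xi_m,x_1,\dotsc,x_r,y)$ of $\qq(T)$ are then congruent to $0$ modulo $N_m$.

By density, choose $\alpha,\beta\in\Lambda$ such that $(\alpha,\beta)$ ramifies at all $\pp\mid N_m$ and splits at all dyadic primes. Let $\Delta$ be its ramification set. Next choose $\lambda,\pi\in\Lambda$ with values $0$ and $1$ respectively at all $\pp\mid N_m$, and with sufficiently negative values at the remaining primes of $\Delta$. Then the $c_j/\pi$, and all entries of the $x_i/\lambda$ and of $y/\lambda$, have $|\cdot|_\pp\leq1$ for every $\pp\in\Delta$. They lie in $B(\alpha,\beta)$ by Proposition~\ref{P:Gauss}(2), so \eqref{E:formula} holds.
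\end{proof}

\section{Application to universal definability}\label{S:appl}

Let $F$ and $T$ be arbitrary again. Let $\mc P$ be the infinite set of primes $p>p_0$ with $p\equiv3\bmod4$, where $p_0$ is large enough for Theorem~\ref{T:main} and \eqref{E:basis}. By \eqref{E:basis}, $p$-integrality and congruence modulo $p\in\mc P$ are decidable.

Say that a pair $(p,x)$ with $p\in\mc P$ and $x\in\mc O_p^k$ \emph{excludes} a set $A\subseteq F^k$ if no element of $A$ is congruent to $x$ modulo $p$. The following is immediate from Theorem~\ref{T:main}.

\begin{lem}\label{L:criterion}
Suppose that there is a c.e.\ set of pairs excluding $A$ in which every $x\in F^k\setminus A$ occurs as a second entry. Then $A$ is $\forall$-definable.
\end{lem}

\begin{cor}\label{C:algebras}
Every finitely generated $\qq$-subalgebra $R$ of $F$ is $\forall$-definable.
\end{cor}
\begin{proof}
Let $R_0$ be the ring generated by a finite set of generators of $R$. For a suitable non-zero $\delta\in\zz[T]$, the group $R_1=\bigoplus_i\zz[T,1/\delta]e_i$ is a ring containing $R_0$. By \eqref{E:basis}, we have $R_1\subseteq\mc O_p$ and $R_1\cap p\mc O_p=pR_1$ for all large $p$. We use generic freeness in the following form \cite[Lemma 8.1]{HR}: for finitely generated rings $R_0\subseteq R_1$, there is $d\geq1$ such that $(R_1/R_0)[1/d]$ is a free $\zz[1/d]$-module.

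It follows that $R_0\cap p\mc O_p=pR_0$ for all $p$ above some bound $p_1$. Hence every element of $R\cap\mc O_p$ has a denominator prime to $p$ with respect to $R_0$, and so lies in $R_0+p\mc O_p$. Thus the pairs $(p,x)$ with $p>p_1$ and $x\in\mc O_p\setminus(R_0+p\mc O_p)$ exclude $R$. They form a decidable set, since subalgebra membership in finitely generated $\ff_p$-algebras can be tested with Gr\"obner bases.

Given $x\notin R$, repeat the construction with a ring $R_1$ which also contains $x$. The image of $x$ in the free module $(R_1/R_0)[1/d]$ is non-zero, so it is divisible by only finitely many primes not dividing $d$. Therefore $x\notin R_0+p\mc O_p$ for large $p$, and Lemma~\ref{L:criterion} applies.
\end{proof}

\begin{cor}\label{C:operators}
Let $\varphi\colon F^k\to F$ be built from the coordinates and elements of $F$ using ring operations, derivations, field endomorphisms, and traces to subfields of finite index. Then $\varphi^{-1}(0)$ is $\forall$-definable. Moreover, every subfield of $F$ is $\forall$-definable.
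\end{cor}
\begin{proof}
Derivations, endomorphisms and traces are computable and $\qq$-linear, and each of them maps $\mc O_p$ into itself for large $p$. For a derivation, which is a multiple of $d/dT$, this follows from \eqref{E:basis}. For the other two it follows from the description of $\mc O_p$ as an integral closure, on replacing $T$ by its image or by an element of the subfield.

So there is $p_1$ such that, for $p>p_1$, the map $\varphi$ preserves congruence modulo $p$ on $\mc O_p^k$. Apply Lemma~\ref{L:criterion} to the pairs $(p,x)$ with $p>p_1$ and $\varphi(x)\not\equiv0\bmod p$.

A subfield $F_0$ of finite index is the zero set of $\operatorname{Tr}_{F/F_0}(x)-[F:F_0]x$. All other subfields are number fields, to which Corollary~\ref{C:algebras} applies.
\end{proof}

Recall that a set is $\Sigma^0_2$ if it is a projection of a set with c.e.\ complement.

\begin{cor}\label{C:exact}
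Let $A\subseteq F^k$.
\begin{enumerate}[$(1)$]
\item Suppose that all entries of elements of $A$ are polynomials in $T$ with coefficients in $\{0,1\}$. Then $A$ is $\forall$-definable if and only if $F^k\setminus A$ is c.e.
\item The set $A$ is $\exists\forall$-definable if and only if it is $\Sigma^0_2$. In that case it is the projection of a $\forall$-definable subset of $F^{1+k}$.
\end{enumerate}
\end{cor}
\begin{proof}
Both conditions are necessary because $F$ is a computable field.

For sufficiency we first bound degrees. Let $h\in\zz[T]$ be monic and non-constant, and let $x\in F$ satisfy $x\equiv h\bmod p$. For any valuation $w$ defining $\mc O_p$, the residue of $x$ is transcendental. So $x$ is non-constant, $w$ restricts to the Gauss valuation on $\qq(x)$, and
\begin{equation}\label{E:degree}
\deg_T h\leq[Fw:\ff_p(\ovl x)]\leq[F:\qq(x)].
\end{equation}

In case (1), let $(a_m)$ list all $k$-tuples of polynomials with coefficients in $\{0,1\}$, and put $J=\{m\mid a_m\in A\}$. In case (2), write $A=\{g_m\mid m\in J\}$ with $(g_m)$ computable and $\nat\setminus J$ c.e., and put $a_m=(T^m,g_m)$. In both cases $J$ has c.e.\ complement, and it suffices to show that $A'=\{a_m\mid m\in J\}$ is $\forall$-definable.

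By \eqref{E:degree}, from a tuple $x$ we can compute a finite set $I(x)$ containing every $m$ for which $a_m\equiv x$ modulo some prime. Enumerate the pairs $(p,x)$ such that each $m\in I(x)$ satisfies $m\notin J$ or $a_m\not\equiv x\bmod p$. They exclude $A'$. If $x\notin A'$, then $(p,x)$ is among them for all large $p\in\mc P$. Apply Lemma~\ref{L:criterion}.
\end{proof}

In $\qq(T)$, the real place allows us to drop the bound on the coefficients.

\begin{cor}\label{C:ZT}
A set $A\subseteq\zz[T]^k$ is $\forall$-definable in $\qq(T)$ if and only if its complement is c.e.
\end{cor}
\begin{proof}
Only sufficiency needs proof. For $b\in\qq$, let $Z_b$ be the set of tuples in $\zz[T]^k$ whose entries are bounded in absolute value by $|b|$ on $[-3,3]$. By Chebyshev's inequality for polynomials, an integer polynomial of degree $d\geq1$ has supremum norm at least $2(3/2)^d$ there. This bounds the degrees occurring in $Z_b$, and interpolation then bounds the coefficients. So $Z_b$ is finite and can be computed from $b$.

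Enumerate the triples $(p,a,b)$ such that $p\in\mc P$, the tuple $a\in\qq[T]^k$ is $p$-integral, $b$ is the $x$-coordinate of a point of $E(\qq)\setminus\{O\}$, and every element of $Z_b$ congruent to $a$ modulo $p$ lies outside $A$. Let $W$ be the set of $x\in\qq(T)^k$ such that, for one of these triples, $x\equiv a\bmod p$ and there are $u_1,\dotsc,u_k\in\qq(T)$ for which each
\[ b^2-x_i^2+(T^2-9)u_i^2 \]
is a sum of five squares. By Theorem~\ref{T:main}, $W$ is diophantine. An element of $W\cap\zz[T]^k$ lies in the corresponding set $Z_b$, so $W\cap A=\emptyset$.

Now let $x\in\qq[T]^k\setminus A$. Take $u_i=T^d$, with $d$ at least the degree of every $x_i$. Since $E(\qq)$ is infinite, it accumulates at $O$ in $E(\rr)$. We can therefore choose $b$ so large that the displayed polynomials are positive on $\rr$. By Pourchet's theorem \cite{Pou}, such polynomials are sums of five squares in $\qq[T]$. For large $p\in\mc P$, no element of $Z_b\setminus\{x\}$ is congruent to $x$ modulo $p$. Then $(p,x,b)$ is one of our triples, and $x\in W$.

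The complement of $A$ is thus the union of $W$ and $\qq(T)^k\setminus\qq[T]^k$. The latter set is diophantine by Corollary~\ref{C:algebras}.
\end{proof}

\begin{thebibliography}{ABHS}

\bibitem[ABHS]{ABHS} L.~Alp\"oge, M.~Bhargava, W.~Ho and A.~Shnidman, \emph{Rank stability in quadratic extensions and Hilbert's tenth problem for the ring of integers of a number field}, arXiv:2501.18774.

\bibitem[BB]{BB} M.~Bhargava and A.~Burungale, \emph{A Diophantine definition of $\zz$ in $\qq$}, arXiv:2611.16130.

\bibitem[BDD]{BDD} K.~J.~Becher, N.~Daans and P.~Dittmann, \emph{Uniform existential definitions of valuations in function fields in one variable}, arXiv preprint, 2023.

\bibitem[DD]{DD} N.~Daans and P.~Dittmann, \emph{Universally defining subrings in function fields}, J. reine angew. Math. (2026), doi:10.1515/crelle-2026-0026.

\bibitem[Dem]{Dem} J.~Demeyer, \emph{Recursively enumerable sets of polynomials over a finite field are Diophantine}, Invent. Math. 170 (2007).

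\bibitem[Den]{Den} J.~Denef, \emph{The Diophantine problem for polynomial rings and fields of rational functions}, Trans. Amer. Math. Soc. 242 (1978).

\bibitem[EKM]{EKM} R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The Algebraic and Geometric Theory of Quadratic Forms}, American Mathematical Society, 2008.

\bibitem[Feh]{Feh} A.~Fehm, \emph{Existential definability in $\ff_p(t)$}, arXiv:2612.11560.

\bibitem[HR]{HR} M.~Hochster and J.~L.~Roberts, \emph{Rings of invariants of reductive groups acting on regular rings are Cohen--Macaulay}, Adv. Math. 13 (1974).

\bibitem[Kat]{Kat} K.~Kato, \emph{A Hasse principle for two dimensional global fields}, J. reine angew. Math. 366 (1986).

\bibitem[KR]{KR} K.~H.~Kim and F.~W.~Roush, \emph{Diophantine unsolvability over $p$-adic function fields}, J. Algebra 176 (1995).

\bibitem[Koe]{Koe} J.~Koenigsmann, \emph{Defining $\zz$ in $\qq$}, Ann. of Math. 183 (2016).

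\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Diophantine subsets of function fields of curves}, Algebra Number Theory 2 (2008).

\bibitem[KP]{KP} P.~Koymans and C.~Pagano, \emph{Hilbert's tenth problem via additive combinatorics}, arXiv:2412.01768.

\bibitem[Lan]{Lan} S.~Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.

\bibitem[MS]{MS} R.~Miller and A.~Shlapentokh, \emph{On existential definitions of c.e.\ subsets of rings of functions of characteristic $0$}, arXiv:1706.03302.

\bibitem[PPV]{PPV} H.~Pasten, T.~Pheidas and X.~Vidaux, \emph{Uniform existential interpretation of arithmetic in rings of functions of positive characteristic}, Invent. Math. 196 (2014).

\bibitem[PV]{PV} H.~Pasten and X.~Vidaux, \emph{Diophantine sets over global function fields}, arXiv:2611.31218.

\bibitem[Phe87]{Phe87} T.~Pheidas, \emph{An undecidability result for power series rings of positive characteristic}, Proc. Amer. Math. Soc. 99 (1987).

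\bibitem[Phe00]{Phe00} T.~Pheidas, \emph{An effort to prove that the existential theory of $\qq$ is undecidable}, Contemp. Math. 270 (2000).

\bibitem[Poo]{Poo} B.~Poonen, \emph{Characterizing integers among rational numbers with a universal-existential formula}, Amer. J. Math. 131 (2009).

\bibitem[Pou]{Pou} Y.~Pourchet, \emph{Sur la repr\'esentation en somme de carr\'es des polyn\^omes \`a une ind\'etermin\'ee sur un corps de nombres alg\'ebriques}, Acta Arith. 19 (1971).

\end{thebibliography}
\end{document}
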